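# Factoring from whitebox identity testing: a short proof via a product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharjee, Kumar, Rai, Ramanathan, Saptharishi and Saraf recently proved that factoring constant-depth circuits and formulas over $\mathbb Q$ reduces deterministically to whitebox polynomial identity testing (PIT). We give a short proof that uses no earlier structural theorem about these models. We first show that a factor of a polynomial is a truncated product of rational powers of its translates, with exponents that can be read off from one line. The algorithm then guesses the factors by this formula, tests whether they multiply to the input, and corrects the guess on a plane through a counterexample.

## 1. Introduction

Circuits have unbounded fan-in, and sum gates compute rational linear combinations. (Forbidding scalars on wires changes only the constants 5 and 7 below.) The parameter $s$ bounds the number of wires, the number $n$ of variables, and the bit length of the constants. A PIT oracle says whether a given circuit computes zero. Any whitebox or blackbox PIT algorithm provides one.

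**Theorem 1** ([1, Theorems 1.1 and 4.1]). *Fix $\Delta$. There is a deterministic algorithm that, given a circuit of size $s$ and depth $\Delta$ for a nonzero $f\in\mathbb Q[X_1,\dots,X_n]$ and a bound $D\ge\deg f$, outputs the irreducible factors of $f$ and their multiplicities in time $\mathrm{poly}(s,D)$. It calls a PIT oracle on circuits of size $\mathrm{poly}(s,D)$ and depth at most $\Delta+7$. The factors are output as circuits of size $\mathrm{poly}(s,D)$ and depth at most $\Delta+5$.*

*The same holds, without the depth conditions, when the input, queries and outputs are all formulas, or all algebraic branching programs.*

### Previous work

Kopparty, Saraf and Shpilka [6] proved such a reduction for general circuits, and Sinhababu and Thierauf [7] for branching programs. For formulas and constant-depth circuits, Bhattacharjee et al. [2] proved closure under factoring and a reduction to *blackbox* PIT. They left the whitebox case open and settled it in [1], with depth $\Delta+O(1)$. That is the only proof I know. It has six components:

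1. Reduction to squarefree input, using the constant-depth circuits for GCDs and discriminants of Andrews and Wigderson [4].
2. Constant-depth circuits for power series roots over number fields, from Furstenberg's theorem [2].
3. Descent to $\mathbb Q$, using a theorem on the complexity of symmetric polynomials [3].
4. The logarithmic-derivative recombination criterion of Sasaki et al., Bostan et al. and Lecerf.
5. An algorithm for the $\mathbb Q$-kernel of a matrix of circuits.
6. Divisibility tests [2, 5] to recover multiplicities.

### What is new

The theorem is due to [1]. The proof here is new and uses none of these six components. It has two parts.

* **A product formula for factors** (Lemma 2), proved by partial fractions. It works directly over $\mathbb Q$, allows repeated factors, and visibly has constant depth. It replaces components 2 and 3, so closure under factoring is proved here rather than assumed.
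* **One guess-and-correct loop** (Section 3), which tests only whether the current guesses multiply to $f$. It replaces components 1, 4, 5 and 6.

Beyond elementary algebra, the proof uses one classical result.

**Dense factoring** (Lenstra [8], Kaltofen [9], building on [10]). *A polynomial over $\mathbb Q$ in at most two variables, given by its list of coefficients, can be factored into irreducibles, with multiplicities, deterministically in time polynomial in its degree and the bit length of its coefficients.*

The proof in [1] cites the one-variable case, and we also use the two-variable case. This result involves neither circuits nor PIT. Dense factoring was already a subroutine of the blackbox reduction in [2].

### Sources of ideas

Splitting a logarithm according to its poles and then exponentiating is the classical Wiener–Hopf device. Dutta, Saxena and Sinhababu [11] evaluate a logarithmic derivative at several points and solve a linear system, in order to lift roots one degree at a time. Planes through a fixed line and a given point go back to Kaltofen and Trager [12]. The kernel algorithm of [1] also refines a guess at a counterexample; we apply that pattern to the factorization itself.

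### Two standard devices

Write $X=(X_1,\dots,X_n)$. For a power series $P$, let $[P]_{\le m}$ be its part of total degree at most $m$.

**Interpolation** (Ben-Or). Let $\deg P\le m$ and $K\subseteq\{0,\dots,m\}$. The sum of the homogeneous parts of $P$ with degrees in $K$ equals $\sum_{j=1}^{m+1}\gamma_jP(jX)$. Here the $\gamma_j$ solve the Vandermonde system $\sum_j\gamma_jj^k=\mathbf 1_{k\in K}$ for $0\le k\le m$.

**Search.** If $P\neq0$ has degree at most $d$, then $n(d+1)$ PIT calls find a point $a\in\{0,\dots,d\}^n$ with $P(a)\ne0$. Fix the variables one at a time, keeping the polynomial nonzero.

## 2. The product formula

Let $F\in\mathbb Q[X]$ have degree $d\ge1$ and $F(0)=1$. Let $v\in\mathbb Q^n$ be a direction such that $u(Y)=F(Yv)$ also has degree $d$. Write $\bar A(Y)=A(Yv)$ for the restriction of a polynomial $A$ to this line. Restriction never raises a degree, and it preserves the degree of $F$. Hence

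$$\deg\bar A=\deg A\quad\text{for every divisor }A\text{ of }F.\tag{1}$$

Suppose that $u=p^eq$, where $e\ge1$, the polynomials $p,q\in\mathbb Q[Y]$ are coprime, and $p(0)=1$. We construct a candidate $G_p$ for a factor of $F$ that restricts to $p$.

**The exponents.** For nonzero $r\in\mathbb Q[Y]$, consider the vector space

$$V(r)=\{N/r^d:\ N\in\mathbb Q[Y],\ \deg N<d\deg r\}.$$

Partial fractions give $V(u)=V(p^e)\oplus V(q)$. Let $S$ consist of the first $d^2$ nonnegative integers that are not roots of $u$. The numerators in $V(u)$ have degree less than $d^2$, so the evaluations at the points of $S$ form a basis of the dual of $V(u)$. Therefore there are unique rationals $(c_t)_{t\in S}$ with

$$\sum_{t\in S}c_tR(t)=\begin{cases}R(0)/e&\text{for all }R\in V(p^e),\\ 0&\text{for all }R\in V(q).\end{cases}\tag{2}$$

They depend only on $u,p,e$, and are found by solving a $d^2\times d^2$ linear system over $\mathbb Q$.

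**The candidate.** Each polynomial $F(X+tv)/u(t)$ has constant term 1, so its rational powers are defined by the binomial series. Put

$$G_p(X)=\left[\ \prod_{t\in S}\left(\frac{F(X+tv)}{u(t)}\right)^{c_t}\right]_{\le\deg p}.\tag{3}$$

**Lemma 2.** *If $F=g^eh$ with $g,h\in\mathbb Q[X]$ and $\bar g=p$, then $G_p=g$.*

*Proof.* We compute with polynomials in $X$ modulo terms of degree greater than $d$, with coefficients in $\mathbb Q[Y,1/u]$.

Let $A$ divide $F$, and put $N=A(X+Yv)-\bar A(Y)$. Every monomial of $N$ contains an $X$-variable and has total degree at most $\deg A$. By (1), $\deg_YN<\deg\bar A$. Hence all coefficients of

$$L_A:=\log\frac{A(X+Yv)}{\bar A(Y)}=\sum_{k=1}^d\frac{(-1)^{k-1}}{k}\cdot\frac{N^k}{\bar A^{\,k}}$$

lie in $V(\bar A)$.

Now $L_F=L_{g^e}+L_h$. The first summand has its coefficients in $V(p^e)$, and the second in $V(q)$. Applying (2) to each coefficient gives

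$$\sum_{t\in S}c_t\log\frac{F(X+tv)}{u(t)}=\frac1e\,L_{g^e}\Big|_{Y=0}=\log g(X).$$

Exponentiating, the product in (3) agrees with $g$ up to degree $d$. By (1), $\deg g=\deg p\le d$, so $G_p=g$. ∎

Even if $F$ has no such factor $g$, the candidate is correct on every plane through the line on which such a factor exists.

**Corollary 3.**

*(i) We always have $G_p(Yv)=p(Y)$.*

*(ii) Let $a\in\mathbb Q^n$. If $F(Ta+Yv)=g^eh$ in $\mathbb Q[T,Y]$ with $g(0,Y)=p(Y)$, then $G_p(Ta+Yv)=g(T,Y)$.*

*Proof.* Apply Lemma 2 to the polynomial $F(Yv)=p^eq$ with direction $1$, and to the polynomial $F(Ta+Yv)$ with direction $(0,1)$. Both have degree $d$ and restriction $u$, so the exponents $c_t$ are unchanged. Truncation commutes with linear substitutions, so their candidates are $G_p(Yv)$ and $G_p(Ta+Yv)$ respectively. ∎

**The circuit.** Formula (3) is unchanged if each binomial series is cut off after its $d$-th power. So define rationals $\beta_{t,k}$ by

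$$\sum_{k=0}^d\beta_{t,k}z^k=\sum_{k=0}^d\binom{c_t}{k}\left(\frac z{u(t)}-1\right)^k.$$

The product of the cut-off series is a polynomial in $X$ of degree at most $d^4$. Interpolation then gives

$$G_p(X)=\sum_{j=1}^{d^4+1}\gamma_j\prod_{t\in S}\ \sum_{k=0}^d\beta_{t,k}\,F(jX+tv)^k.\tag{4}$$

This is a depth-4 formula of size $\mathrm{poly}(d)$ whose inputs are copies of $F$ at affine arguments. Its constants are computable from $u,p,e$ in polynomial time.

## 3. The algorithm

The algorithm keeps a line $b+Yv$ and a guess at the restrictions of the irreducible factors to that line. We call these univariate polynomials *blocks*. A failed test leads either to a better line or to a merger of two blocks. Roots always mean complex roots.

**Step 0 (start).** Test the homogeneous parts of $f$ to find $d=\deg f$, and stop if $d=0$. By search, find $v$ at which the degree-$d$ part of $f$ is nonzero, and $b$ with $f(b)\ne0$. The restriction of $f$ to any line with direction $v$ then has degree $d$.

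**Step 1 (new line).** Put $F(X)=f(b+X)/f(b)$ and $u(Y)=F(Yv)$. Factor $u=\prod_pp^{e_p}$ into distinct irreducibles with $p(0)=1$. These are the initial blocks.

**Step 2 (test).** For each block $p$, build $G_p$ by (4) with $e=e_p$. Ask the oracle whether

$$F=\prod_pG_p^{e_p}.\tag{5}$$

If so, output the constant $f(b)$ and the factors $G_p(X-b)$ with multiplicities $e_p$, and stop. Otherwise, since both sides have degree at most $d$, search finds $a\in\{0,\dots,d\}^n$ at which they differ.

**Step 3 (correct).** Factor the bivariate polynomial

$$F(Ta+Yv)=\prod_ih_i(T,Y)^{m_i}$$

into distinct irreducibles with $h_i(0,0)=1$. Put $H=\prod_ih_i$.

* **Move.** If $H(0,Y)$ is not squarefree, find $\tau,\eta\in\{0,\dots,2d^2\}$ such that $H(\tau,Y)$ is squarefree and $H(\tau,\eta)\ne0$. Replace $b$ by $b+\tau a+\eta v$ and go to Step 1.
* **Merge.** Otherwise, find an index $i$ and two distinct blocks $p,p'$ that each share a root with $h_i(0,Y)$. Replace them by the single block $pp'$ with exponent $e_p$, and go to Step 2.

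## 4. Proof of Theorem 1

We maintain the following invariant. It holds after Step 1, and it ensures that Section 2 applies to every block.

> (★) The blocks are nonconstant and have constant term 1, their product is squarefree, and $u=\prod_pp^{e_p}$.

**Claim 4.** *If $H(0,Y)$ is not squarefree, a move is possible. It keeps $f(b)\ne0$ and increases the number of distinct roots of $u$.*

*Proof.* Let $\delta=\deg_YH$. The leading coefficient of $F(Ta+Yv)$ in $Y$ is a nonzero constant, so the same is true of $H$. The current $u$ has the same roots as $H(0,Y)$, so it has fewer than $\delta$ distinct roots.

By Gauss's lemma, $H$ is squarefree in $\mathbb Q(T)[Y]$. Its discriminant is therefore a nonzero polynomial in $T$, of degree less than $2d^2$. So $\tau$ exists, and then so does $\eta$. On the new line, $f$ restricts to

$$f(b)\prod_ih_i(\tau,\eta+Y)^{m_i},$$

where $b$ is the old base point. This is nonzero at $Y=0$ and has $\delta$ distinct roots. ∎

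**Claim 5.** *If $H(0,Y)$ is squarefree, a merge is possible, and it preserves (★).*

*Proof.* We have $\prod_ih_i(0,Y)^{m_i}=u=\prod_pp^{e_p}$. If $h_i(0,Y)$ and $p$ share a root, then its multiplicity in $u$ equals both $m_i$ and $e_p$. So merged blocks have equal exponents, and (★) is preserved.

Suppose no merge is possible. Then the roots of each $h_i(0,Y)$ all lie in one block. Let $g_p$ be the product of the $h_i$ that belong in this way to the block $p$. Then

$$F(Ta+Yv)=\prod_pg_p^{e_p}.$$

Moreover $g_p(0,Y)=p(Y)$, since both sides are squarefree, have the same roots, and have constant term 1. Corollary 3(ii) gives $g_p=G_p(Ta+Yv)$. Setting $(T,Y)=(1,0)$ shows that (5) holds at $a$, contrary to the choice of $a$. ∎

There are at most $d-1$ moves, and at most $d-1$ merges on each line. So the algorithm stops after at most $d^2$ executions of Step 2.

**Claim 6.** *When the algorithm stops, (5) is the factorization of $F$ into distinct irreducibles.*

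*Proof.* Consider the final line. We first show that throughout the work on this line:

> (★★) If $F=AB$ with $\bar A$ and $\bar B$ coprime, then every block divides $\bar A$ or $\bar B$.

This holds after Step 1, when the blocks are irreducible. Suppose $h_i$ causes $p$ and $p'$ to merge. Being irreducible, $h_i$ divides $A(Ta+Yv)$ or $B(Ta+Yv)$, say the former. Then $p$ and $p'$ each share a root with $\bar A$, so neither divides $\bar B$. By induction both divide $\bar A$. They are coprime, so $pp'$ divides $\bar A$. This proves (★★).

By Corollary 3(i), $G_p$ restricts to $p$. Thus the $G_p$ are nonconstant and no two are proportional. Suppose $G_p=gg'$ with $g,g'$ nonconstant. By (5) and (1), both factors in $p=\bar g\,\bar g'$ are nonconstant. Put $A=g^{e_p}$ and $B=F/A$. Since the product of the blocks is squarefree, $\bar A$ and $\bar B$ are coprime. But $p$ shares a root with each, so it divides neither. This contradicts (★★). ∎

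**Size and depth.** Every round builds its circuits afresh from the input circuit. By (4), an output factor consists of one layer of affine forms, $\mathrm{poly}(d)$ parallel copies of the input circuit, and four more layers. Its depth is at most $\Delta+5$. The test (5) adds one product and one subtraction, giving depth at most $\Delta+7$. The queries in Step 0 have depth at most $\Delta+2$, and search only substitutes constants.

All these circuits are formulas of size $\mathrm{poly}(D)$ in copies of $f$ at affine arguments. So if the input is a formula or a branching program, the queries and outputs are too, and they have polynomial size.

**Running time.** There are $O(D+nd^3)$ oracle calls. The vectors $a$ and $v$ have entries in $\{0,\dots,d\}$, and $b$ always has integer entries of magnitude $O(d^4)$. The coefficients of $u$ and of $F(Ta+Yv)$ are obtained by interpolation from the values $f(b+ia+jv)$, for $0\le i,j\le d$.

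These values are computable in polynomial time. This is standard for formulas and branching programs, and a depth-$\Delta$ circuit unfolds to a formula of size $s^{O(\Delta)}$. Dense factoring therefore runs in polynomial time. Each block is a product of at most $d$ factors returned in Step 1, so it has polynomial bit length. The remaining work consists of univariate GCDs, arithmetic and linear systems over $\mathbb Q$, all on data of polynomial bit length.

This proves Theorem 1. ∎

## 5. Other settings

Two further extensions are remarked on in [1]. The same proof gives both.

**General circuits.** Only the cost of evaluating $f$ needs attention, because its coefficients may have exponential bit length. Suppose a bound $L$ on that bit length is given, and let $M$ be the product of the denominators of the circuit's constants. At each point $x$ used above, $M^Lf(x)$ is an integer of bit length $\mathrm{poly}(s,D,L)$. It can be found by evaluating the circuit modulo a sufficiently large integer coprime to $M$. The reduction then runs in time $\mathrm{poly}(s,D,L)$.

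**Finite fields of large characteristic.** The argument uses characteristic zero in three ways: the interpolation and search points are distinct, the integers $1,\dots,d$ are invertible, and irreducible polynomials of degree at most $d$ are separable. All three hold in characteristic greater than $2D^4$. Over such a finite field, dense bivariate factoring reduces deterministically to univariate factoring [13]. So, as in [1], the theorem holds there given a deterministic polynomial-time univariate factoring algorithm.
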